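\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\vp}{\varphi}
\newcommand{\mpl}{M_{\rm pl}}
\newcommand{\wb}{\bar w}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\Large\bf Inflationary Predictions and Moduli Masses\\[2mm] for Arbitrary Reheating}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Moduli displaced during inflation produce entropy when they decay. This lowers the number of
e-foldings $N_k$ between horizon exit and the end of inflation. Existing estimates of the effect
assume a fixed sequence of epochs, and they give bounds only if reheating is no stiffer than
radiation. We derive an upper bound on $N_k$ that holds for any number of moduli and for every
expansion history obeying the dominant energy condition. It follows from the coupled Klein-Gordon
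and Friedmann equations, with no averaging over oscillations and no sudden transitions. A
gravitationally coupled modulus of mass $m_\vp$ and displacement $Y\mpl$ puts $N_k$ below its
instantaneous reheating value by at least $\frac13\ln(0.457\,Y^2\mpl/\sqrt{m_\vp H_e})$, where
$H_e$ is the Hubble rate at the end of inflation. The constant is optimal. For $Y\gtrsim0.01$,
stiff reheating therefore cannot be used to raise $n_s$ above its instantaneous reheating value in
plateau models. We also obtain a sum rule for spectra with no distinct lightest modulus.
\end{abstract}

\section{Introduction}

Measurements of the cosmic microwave background (CMB) now discriminate between models of inflation
whose spectral indices differ by a few parts in a thousand. The combination of {\sc planck}, ACT,
SPT and BICEP/Keck data gives $n_s=0.9682\pm0.0032$ and $r<0.034$. Adding baryon acoustic
oscillation (BAO) data moves the tilt to $n_s=0.9728\pm0.0029$ \cite{Balkenhol}, a shift tied to a
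mild tension between the data sets \cite{Ferreira}. A model predicts $n_s$ and $r$ only once we
know $N_k$, the number of e-foldings between horizon exit of the pivot mode and the end of
inflation, and $N_k$ depends on everything that happens afterwards \cite{LL}. Plateau models reach
the higher tilt only if $N_k$ exceeds $N_{\rm inst}$, its value for instantaneous reheating. This
has renewed interest in reheating with a stiff equation of state, $w>1/3$
\cite{DX,Ellis,DelGrosso,Carrion}.

String and supergravity models bring in an effect of the opposite sign. Their moduli are
generically displaced during inflation, come to dominate the universe and decay late
\cite{cmp,DRT}. The resulting decrease of $N_k$ was studied in \cite{Easther,DM}. Das, Dutta and
Maharana \cite{DDM} expressed it as a shift
\begin{equation}\label{old}
 \frac14N_{\rm mod}\approx\frac13\ln\bigg(\frac{\sqrt{16\pi}\,\mpl Y^2}{m_\vp}\bigg)
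\end{equation}
of the preferred range of $N_k$, where $m_\vp$ is the mass of the lightest modulus and $Y$ its
displacement in Planck units. They used it to obtain $n_s$ and $r$ as functions of $m_\vp$ and,
following \cite{DM}, to bound $m_\vp$ from below. Explicit compactifications were treated in
\cite{CDMQ}.

The derivation of \eqref{old} assumes that there is a distinct lightest modulus, that it starts to
oscillate in a radiation era, and that epochs end abruptly. The mass bound assumes in addition that
$w<1/3$ during reheating. Stiff reheating was parametrised in \cite{DM}, and Goswami and Yajnik
\cite{GY} scanned equations of state up to $w=1$. Both keep the radiation era expression for
$N_{\rm mod}$. In such a treatment the gain from a stiff epoch and the loss from the modulus are
independent, and the first can cancel the second.

In this paper we show that they are not independent, and we find the best possible limit on their
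net effect. Let $H_e$ be the Hubble rate at the end of inflation. For a modulus with
$m_\vp\le3H_e/2$ and lifetime $16\pi\mpl^2/m_\vp^3$, every history obeying the dominant energy
condition has
\begin{equation}\label{main}
 N_k\le N_{\rm inst}-\frac13\ln\bigg(\frac{0.457\,Y^2\mpl}{\sqrt{m_\vp H_e}}\bigg).
\end{equation}
The history may contain kination, further inflation and any number of other moduli. The reason is
simple. Misalignment produces about $Y^2\mpl^2a^3H$ quanta per comoving volume, evaluated when
$H\sim m_\vp$. The dominant energy condition prevents $a^3H$ from decreasing. So there is a minimum
number of quanta, and their decay produces a minimum entropy, however the rest of the energy
redshifts.

That a scalar field overtakes a stiff background is familiar from curvaton reheating \cite{curv},
and misalignment at constant $w$ is well understood \cite{Turner,Blinov}. Fluctuations also limit
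the length of a kination era \cite{Eroncel}, though not enough to force $N_k<N_{\rm inst}$. What is
new here is an inequality valid for all histories, with its optimal constant. We obtain it for any
upper limit $\wb\in[1/3,1]$ on the mean equation of state, so the case $\wb=1/3$ also gives a
rigorous form of the bound of \cite{DM,DDM}. Finally, we treat spectra with no distinct lightest
modulus. These were set aside in \cite{DDM}; earlier estimates for them \cite{DM,Acharya} use
sudden decays.

This paper is organised as follows. Section 2 reviews modular cosmology and the matching relation
for $N_k$. In section 3 we state and prove the bound. Section 4 applies it to inflationary models
and section 5 turns it into a bound on moduli masses. We conclude in section 6. Optimality of the
constant and the sum rule are proved in the Appendix.

\section{Review}

\subsection{Modular Cosmology}

We set the reduced Planck mass $\mpl=2.435\times10^{15}$ TeV to one and work in a flat expanding
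FRW universe. A subscript $e$ denotes the end of inflation. As in \cite{DM}, each of a finite
number of moduli starts from rest and obeys
\begin{equation}\label{KG}
 \ddot\vp_i+(3H+\Gamma_i)\dot\vp_i+m_i^2\vp_i=0,\qquad \vp_i(t_e)=Y_i,\quad\dot\vp_i(t_e)=0,
\end{equation}
with constant $m_i,\Gamma_i>0$. Its energy density is
$\rho_i=\frac12(\dot\vp_i^2+m_i^2\vp_i^2)$. For Planck suppressed couplings we use
$\Gamma_i=m_i^3/16\pi$, but the theorems hold for general widths. The background obeys
\begin{equation}\label{Fried}
 3H^2=\rho=\sum_i\rho_i+\rho_r+\rho_x,\qquad
 \frac{d}{dt}(a^4\rho_r)\ge a^4\sum_i\Gamma_i\dot\vp_i^2 .
\end{equation}
Here $\rho_r\ge0$ is the radiation. The inequality allows it to have other sources, and allows its
pressure to fall below $\rho_r/3$ at mass thresholds. The component $\rho_x\ge0$ stands for
everything else, including the inflaton. We take $H$ to be continuous and piecewise
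differentiable. Since $a^4\rho_r$ is positive and non-decreasing for $t>t_e$, the scale factor
grows without bound and can be used as the time variable.

We place two conditions on the total energy density. Fix $\wb\in[1/3,1]$ and write
\begin{equation}
 s=\frac1{1+\wb},\qquad \bar H(a)=H_e\Big(\frac{a_e}{a}\Big)^{3/(2s)},\qquad
 a_i=a_e\Big(\frac{3H_e}{2m_i}\Big)^{2s/3},
\end{equation}
so that $\bar H(a_i)=2m_i/3$. The conditions are
\begin{itemize}
\item[(i)] $\dot H\le0$, which is the null energy condition;
\item[(ii)] $H\ge\bar H(a)$ for $a_e\le a\le\max_ia_i$.
\end{itemize}
Condition (ii) says that the equation of state, averaged over e-foldings since $t_e$, stays at or
below $\wb$ up to $\max_ia_i$. The instantaneous value may be larger. For $\wb=1$ both conditions
follow from the dominant energy condition $|p|\le\rho$, which holds for any mixture of radiation,
dust and canonical scalars with non-negative potential.

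\subsection{Relating the Number of e-foldings to the Dilution Factor}

Define the dilution factor by
\begin{equation}\label{D}
 D=\bigg(\frac{\mathcal R}{a_e^4\rho_e}\bigg)^{3/4},\qquad
 \mathcal R=\liminf_{t\to\infty}\,a^4\Big(\rho_r+\sum_i\rho_i\Big).
\end{equation}
The moduli must decay before nucleosynthesis, so we identify $\mathcal R$ with the value of
$a^4\rho$ at a temperature of a few MeV. There $g=10.75$, and entropy conservation gives
$\mathcal R=(\pi^2g/30)(43/11g)^{4/3}(a_0T_0)^4$. Now use $e^{N_k}=a_eH_k/k$ and
$H_k^2=\pi^2A_sr/2$, and eliminate $a_e$ with \eqref{D}. The result is the standard matching
relation \cite{LL} in the form
\begin{equation}\label{match}
 N_k=N_{\rm inst}-\frac13\ln D,\qquad
 N_{\rm inst}=56.97+\frac14\ln r+\frac14\ln\frac{\rho_k}{\rho_e}.
\end{equation}
The constant is
$\ln\frac{a_0T_0}{k}+\frac14\ln\frac{\pi^2g}{30}+\frac13\ln\frac{43}{11g}
+\frac14\ln\frac{\pi^2A_s}{6}$, evaluated for $k/a_0=0.05\,{\rm Mpc}^{-1}$, $T_0=2.7255$ K and
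$A_s=2.1\times10^{-9}$.\footnote{Taking $g=100$ would give $56.78$. Both values exceed the $55.43$
quoted in \cite{DM,DDM}. Using the larger constant can only weaken our upper limits on $N_k$.}

Since $d\ln(a^4\rho)=(1-3w)\,d\ln a$, the shift is
$\frac13\ln D=\frac14\int(1-3w)\,d\ln a$. It is the sum of $\frac14N_{\rm mod}$ and the two
reheating terms of \cite{DDM}. A stiff epoch contributes with a negative sign, and we need a lower
bound on the total.

\section{A Bound on the Number of e-foldings}

\subsection{Statement of the Results}

Let $\nu=s-\frac12$, write $\nu!$ for the Euler gamma function of $\nu+1$, and define
\begin{equation}\label{f}
 f(z)=\nu!\,\Big(\frac2z\Big)^{\nu}J_\nu(z),\qquad \beta=f(s)+f'(s),\qquad
 B=\frac{\beta^2}{4}\Big(\frac32\Big)^{2s},\qquad q=\frac32-2s .
\end{equation}
The two cases of most interest are
\begin{equation}
\begin{aligned}
 \wb=1:&\quad q=\tfrac12,\quad
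   B=\tfrac38\big[J_0(\tfrac12)-J_1(\tfrac12)\big]^2=0.1818,\\
 \wb=\tfrac13:&\quad q=0,\quad B=0.1705 .
\end{aligned}
\end{equation}
We also need the Blasius constant $b=0.332057\ldots$ \cite{Boyd}. It is the value of $G''(0)$ for
the solution of $G'''+\frac12GG''=0$ with $G(0)=G'(0)=0$ and $G'(\infty)=1$. Set
\begin{equation}
 \kappa_0=\sqrt{\frac{\pi}{32}}=0.3133,\quad
 \kappa_1=\frac{1}{6\sqrt2\,b}=0.3549,\quad
 \kappa_2=\sqrt{\frac{\pi}{24}}=0.3618 .
\end{equation}

\begin{theorem}
Consider a solution of \eqref{KG} and \eqref{Fried} that obeys {\rm(i)} and {\rm(ii)}, with
$m_i\le3H_e/2$ and $\Gamma_i\le m_i/2$. Let
\begin{equation}
 S_i=\Big(1-\frac{\Gamma_i}{m_i}\Big)\,Y_i^2\,\Big(\frac{m_i}{\Gamma_i}\Big)^{1/2}
 \Big(\frac{m_i}{H_e}\Big)^{q}.
\end{equation}
Then
\begin{equation}\label{thm1}
 D\ge\kappa_1B\,\max_iS_i\qquad\text{and}\qquad D\ge\kappa_0B\sum_iS_i .
\end{equation}
The constant $\kappa_1B$ cannot be increased, for any $\wb\in[1/3,1]$, even among histories that
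obey the dominant energy condition.
\end{theorem}

For $\wb=1$ and $\Gamma=m_\vp^3/16\pi$ we have $\sqrt{16\pi}\,\kappa_1B=0.457$, and the first
inequality gives \eqref{main}. Moduli heavier than $3H_e/2$ can be counted as part of $\rho_x$.
The histories that approach equality contain short stages of inflation, but ordinary ones come
close. Reheating at constant $w=\wb$ gives a shift only $0.55$ e-foldings above the bound for
$\wb=1$, and $0.60$ above it for $\wb=1/3$ (Appendix B).

When the moduli start to oscillate in a radiation era, as in \cite{DDM}, the shift can be bounded
on both sides.

\begin{theorem}
Let $\rho_x=0$ and let the radiation equation in \eqref{Fried} hold with equality. Put
$A=\frac4\pi[(\frac14)!]^2=1.046$ and $\Sigma=\sum_iY_i^2(m_i/\Gamma_i)^{1/2}$. Fix the masses and
$\delta>0$. If $H_e$ is large enough, and then all $Y_i$ and $\Gamma_i$ are small enough,
\begin{equation}\label{thm2}
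 (1-\delta)(1+\kappa_0A\Sigma)\le D\le(1+\delta)(1+\kappa_2A\Sigma).
\end{equation}
\end{theorem}

No condition is placed on the ratios of the widths or on the size of $\Sigma$. The decays may
overlap in any way, and the moduli need not ever dominate. As $\delta\to0$ the two sides of
\eqref{thm2} differ by at most $\frac13\ln(2/\sqrt3)=0.048$ e-foldings.

The rest of this section proves \eqref{thm1}. We bound the energy stored in a modulus, then the
energy it passes to radiation, and then the final value of $a^4\rho$.

\subsection{The Energy Stored in a Modulus}\label{stored}

Consider one modulus and drop its index. Let $t_*$ be the time at which $a$ reaches $a_*=a_i$, and
take $Y>0$ without loss of generality. Define
\begin{equation}
 h=\tfrac12(3H+\Gamma),\qquad V=a^3e^{\Gamma(t-t_*)},\qquad \xi_\pm=\dot\vp\pm m\vp .
\end{equation}
By (i), $h$ is non-increasing. So the overdamped times, $h\ge m$, form an initial interval. By
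(ii), this interval contains $[t_e,t_*]$.

\medskip\noindent{\it Evolution up to $t_*$.} The variable $u=-\dot\vp/(m\vp)$ starts at zero and
obeys
\begin{equation}\label{ric}
 \dot u=m(1+u^2)-2hu .
\end{equation}
We have $\dot u>0$ at $u=0$, and $\dot u\le m(1-u)^2$ when $u\ge0$ and $h\ge m$. Hence throughout
the overdamped interval
\begin{equation}\label{signs}
 0\le u<1,\qquad\vp>0,\qquad\vp\dot\vp\le0,\qquad\xi_-<0<\xi_+ .
\end{equation}
For $a\le a_*$, condition (ii) and \eqref{ric} give
\begin{equation}\label{ricN}
 \frac{du}{d\ln a}\le\frac{m}{\bar H}(1+u^2)-3u .
\end{equation}
Put $z=2sm/(3\bar H)$, so that $dz/d\ln a=m/\bar H$ and $z(a_*)=s$. The function $f$ solves
$f''+(2s/z)f'+f=0$ with $f(0)=1$ and $f'(0)=0$. Therefore $\bar u=-f'/f$ satisfies \eqref{ricN}
with equality. The argument that led to \eqref{signs} gives $0\le\bar u<1$ and $0<f\le1$ for
$z\le s$.

Since $u=0\le\bar u$ at $a_e$, comparison of the two scalar equations gives $u\le\bar u$ up to
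$a_*$. Consequently
\[
 \frac{d\ln\vp}{d\ln a}=-\frac{mu}{H}\ge-\frac{m\bar u}{\bar H}=\frac{d\ln f}{d\ln a},
\]
and $\vp\ge Yf(z)$. At $t_*$ we conclude that
\begin{equation}\label{start}
 \xi_+=m\vp(1-u)\ge mYf(s)\,[1-\bar u(s)]=m\beta Y .
\end{equation}

\medskip\noindent{\it Evolution after $t_*$.} Since $\dot V=2hV$, equation \eqref{KG} is equivalent
to
\begin{equation}\label{pair}
 \frac{d}{dt}(\sqrt V\xi_+)=(m-h)\sqrt V\xi_-,\qquad
 \frac{d}{dt}(\sqrt V\xi_-)=-(m+h)\sqrt V\xi_+ .
\end{equation}
Define
\begin{equation}\label{K}
 K=\frac V4\big(\xi_+^2+\theta\,\xi_-^2\big),\qquad
 \theta=\max\Big\{0,\frac{m-h}{m+h}\Big\}.
\end{equation}
The function $\theta$ is continuous, non-decreasing and less than one. As
$\rho_\vp=\frac14(\xi_+^2+\xi_-^2)$, we have $K\le V\rho_\vp$. From \eqref{pair},
\begin{equation}\label{Kdot}
 \dot K=\tfrac12V(m-h)\,\xi_+\xi_-\quad(h\ge m),\qquad
 \dot K=\tfrac14V\dot\theta\,\xi_-^2\quad(h<m).
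\end{equation}
The first expression is non-negative by \eqref{signs} and the second by (i). Thus $K$ never
decreases. It is an exactly monotone version of the usual adiabatic invariant $a^3\rho_\vp$
\cite{Turner}, in the spirit of the Sonin-P\'olya theorem for second order equations \cite{Szego}.
Combining this with \eqref{start},
\begin{equation}\label{env}
 a^3\rho_\vp\ge\mu(t)\equiv Q\,e^{-\Gamma(t-t_*)}\quad(t\ge t_*),\qquad
 Q=\tfrac14\beta^2m^2Y^2a_*^3 .
\end{equation}

\subsection{The Energy Passed to Radiation}\label{passed}

The source $\Gamma\dot\vp^2$ in \eqref{Fried} oscillates. We remove the oscillation by subtracting
a boundary term. Let $\epsilon=\Gamma/2m$ and
\begin{equation}
 R(t)=\int_{t_*}^t\Gamma a^4\dot\vp^2\,dt'-\tfrac12\Gamma a^4\vp\dot\vp .
\end{equation}
Then $R(t_*)\ge0$ by \eqref{signs}, and \eqref{KG} gives the identity
\begin{equation}\label{Rdot}
 \dot R=\Gamma a^4\big[\rho_\vp-\tfrac12(H-\Gamma)\vp\dot\vp\big].
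\end{equation}
If $h>m$, then $H>\Gamma$ and $\vp\dot\vp\le0$, so $\dot R\ge\Gamma a\mu$. If $h\le m$, then
$H+\Gamma\le2m$, and we use $|\vp\dot\vp|\le\rho_\vp/m$. In both cases
\[
 \dot R\ge\Gamma a\mu\Big(1-\frac{H+\Gamma}{2m}\Big)=(1-\epsilon)\Gamma a\mu-\epsilon Ha\mu .
\]
Because $d(a\mu)/dt=(H-\Gamma)a\mu$, it follows that
\begin{equation}\label{G}
 \frac{d}{da}\big[R+(1-\epsilon)a\mu\big]\ge(1-2\epsilon)\mu .
\end{equation}
The bracket is at least $(1-2\epsilon)Qa_*$ at $t_*$. It is at most
$a^4\rho_\vp+\int_{t_*}^t\Gamma a^4\dot\vp^2dt'$ at all later times, by \eqref{env} and
$|\vp\dot\vp|\le\rho_\vp/m$.

Now restore the index, write $t_i$ for $t_*$, and put $\hat Q_i=(1-\Gamma_i/m_i)Q_i$. Define
\begin{equation}\label{E}
 E(a)=a_e^4\rho_r(t_e)+\sum_{i:\,a_i\le a}\hat Q_i
 \Big[a_i+\int_{a_i}^ae^{-\Gamma_i(t-t_i)}\,da'\Big],
\end{equation}
where $t=t(a')$ in the integrand. Integrating \eqref{G}, summing over the moduli and using
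\eqref{Fried}, we find $E\le a^4(\rho_r+\sum_i\rho_i)\le3H^2a^4$. Hence
\begin{equation}\label{two}
 \frac{dt}{da}\le a\sqrt{\frac3E},\qquad
 D\ge\frac{[E(\infty)/3]^{3/4}}{a_e^3H_e^{3/2}} .
\end{equation}
The unknown component $\rho_x$ has dropped out. It can only speed up the expansion, which delays
the decays to larger $a$.

\subsection{The Final Dilution}\label{final}

{\it One modulus.} Keep a single term of the sum in \eqref{E} and drop the others, which preserves
\eqref{two}. We compare with a universe that contains only decaying dust and its decay products,
\begin{equation}\label{ref}
 \frac{dE_0}{da}=\hat Qe^{-\Gamma\tau},\qquad\frac{d\tau}{da}=a\sqrt{\frac3{E_0}},\qquad
 E_0(0)=\tau(0)=0 .
\end{equation}
At $a_*$ we have $E\ge\hat Qa_*>E_0$ and $t-t_*=0<\tau$. While $t-t_*<\tau$, the difference $E-E_0$
increases. While $E>E_0$, the difference $\tau-(t-t_*)$ increases, by \eqref{two}. So neither
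inequality can be the first to fail, and $E(\infty)\ge E_0(\infty)$.

To solve \eqref{ref}, use conformal time $d\zeta=d\tau/a$, denoted by a prime. Then
$a'=\sqrt{E_0/3}$ and $a''=\frac16\hat Qe^{-\Gamma\tau}$. One more derivative gives the Blasius
equation,
\begin{equation}
 a'''+\Gamma aa''=0,\qquad a(0)=a'(0)=0,\qquad a''(0)=\hat Q/6 .
\end{equation}
Its solution is $a=(\lambda/2\Gamma)\,G(\lambda\zeta)$ with $\lambda^3=\Gamma\hat Q/3b$. Thus
$a'(\infty)=\lambda^2/2\Gamma$, and
\begin{equation}\label{blas}
 [E_0(\infty)/3]^{3/4}=\kappa_1\,\hat Q\,\Gamma^{-1/2}.
\end{equation}
This value is equivalent to the coefficient found numerically by Scherrer and Turner \cite{ST} for
a dominant decaying species. The comparison shows that it is a minimum over all backgrounds. From
the definitions,
\begin{equation}\label{conv}
 \hat Q_i\,\Gamma_i^{-1/2}=B\,S_i\,a_e^3H_e^{3/2},
\end{equation}
and the first inequality in \eqref{thm1} follows.

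\medskip\noindent{\it Many moduli.} We may assume $E(\infty)<\infty$. Put $U=\sqrt{E/3}$, which is
non-decreasing, and define a new time by $d\sigma=a\,da/U$, starting from the smallest $a_i$. Let
$x_i=\sigma-\sigma(a_i)$, which runs from $0$ to $\infty$. By \eqref{two}, $t-t_i\le x_i$. Also
$d(a^2)/d\sigma=2U$, so
\[
 \frac{a^2}{U}\le\ell_i+2x_i,\qquad\ell_i=\frac{a_i^2}{U(a_i)},
\]
where $U(a_i)$ is the value just after the jump of $E$ at $a_i$.

We now integrate $d(U^{3/2})=\frac14U^{-1/2}dE$. The jump due to modulus $i$ contributes at least
$\frac14\hat Q_i\sqrt{\ell_i}$. Its integral term contributes at least
\[
 \frac{\hat Q_i}4\int_0^\infty e^{-\Gamma_ix}\,\frac{\sqrt U}{a}\,dx
 \ge\frac{\hat Q_i}4\int_0^\infty\frac{e^{-\Gamma_ix}\,dx}{\sqrt{\ell_i+2x}} .
\]
Since $\sqrt\ell=\int_0^\infty[(2x)^{-1/2}-(\ell+2x)^{-1/2}]\,dx$ and the integrand is positive,
the two contributions add up to at least
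$\frac14\hat Q_i\int_0^\infty e^{-\Gamma_ix}(2x)^{-1/2}dx=\kappa_0\hat Q_i\Gamma_i^{-1/2}$.
Therefore
\begin{equation}\label{lowsum}
 [E(\infty)/3]^{3/4}\ge[a_e^4\rho_r(t_e)/3]^{3/4}+\kappa_0\sum_i\hat Q_i\Gamma_i^{-1/2}.
\end{equation}
With \eqref{two} and \eqref{conv}, this proves the second inequality in \eqref{thm1}.

\section{Implications for Inflationary Models}

From here on we take $\Gamma=m_\vp^3/16\pi$ and neglect $\Gamma/m_\vp$, which is below $10^{-10}$.

We begin with a statement that needs no inflaton potential. The limit $r<0.034$ gives
$H_e\le H_k<1.88\times10^{-5}$. Using $m_\vp\le3H_e/2$ in \eqref{main},
\begin{equation}\label{nogo}
 D\ge\frac{0.373\,Y^2}{H_e}>1.98\times10^4\,Y^2 .
\end{equation}
So one such modulus with $Y>7.2\times10^{-3}$ implies $N_k<N_{\rm inst}$ for every history obeying
the dominant energy condition. For the benchmark $Y=1/10$ of \cite{DDM}, the deficit is at least
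$1.7$ e-foldings. It is at least $2.8$ if $m_\vp\le10^8$ TeV.

The monomial potentials considered in \cite{DDM} now fail on $r$: for $\chi^{2/3}$ the relation
$r=8/(3N_k)$ would require $N_k>78$. We therefore concentrate on the Starobinsky plateau
\cite{Star}, $V_0(1-1/y)^2$ with $y=e^{\sqrt{2/3}\,\chi}$, and leave its reheating unspecified. At
first order in slow roll, with $y_e=1+2/\sqrt3$ and $\rho_e$ equal to $3/2$ times the potential at
$y_e$,
\begin{equation}
\begin{gathered}
 n_s=1-\frac{8(y+1)}{3(y-1)^2},\qquad r=\frac{64}{3(y-1)^2},\qquad
 N_k=\frac34\Big(y-y_e-\ln\frac y{y_e}\Big),\\
 N_{\rm inst}=57.945-\frac12\ln y,\qquad H_e=3.09\times10^{-4}\,\frac{y}{(y-1)^2}.
\end{gathered}
\end{equation}
Instantaneous reheating without moduli gives $y=80.1$, $N_k=55.8$ and $n_s=0.9654$, in agreement
with the $0.9653$ of \cite{Carrion}. With a modulus, \eqref{match} and \eqref{thm1} put an upper
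limit on $y$, and hence on $N_k$ and $n_s$. The limits are listed in Table 1.

\begin{table}[h]
\centering
\begin{tabular}{c|ccc|ccc}
 &\multicolumn{3}{c|}{any reheating $(\wb=1)$}&\multicolumn{3}{c}{$\wb=1/3$}\\
 $m_\vp$ (TeV)&$\frac13\ln D\ge$&$N_k\le$&$n_s\le$&$\frac13\ln D\ge$&$N_k\le$&$n_s\le$\\ \hline
 $10^8$&3.1&52.7&0.9635&3.9&51.9&0.9630\\
 $10^6$&3.9&51.9&0.9630&5.4&50.4&0.9619\\
 $10^3$&5.0&50.8&0.9622&7.7&48.1&0.9601
\end{tabular}
\caption{Limits for the Starobinsky plateau with $Y=1/10$. The conversion to $n_s$ uses first order
slow roll and is accurate to about $10^{-3}$. The shift is evaluated at the largest allowed $y$.}
\end{table}

For these three masses the preferred ranges of \cite{DDM}, which assume generic reheating, extend
up to $N_k=55.2$, $53.7$ and $51.4$. The limits in the first block of Table 1 are lower in each
case, although they allow any reheating. The largest tilt in the table lies about $3\sigma$ below
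the CMB+BAO measurement and $1.5\sigma$ below the CMB measurement. A stiff epoch cannot reduce
these gaps.

For several moduli that start to oscillate in a radiation era, Theorem 2 replaces \eqref{old} by
\begin{equation}\label{new}
 N_{\rm inst}-N_k\simeq\frac13\ln\Big(1+c\,\sqrt{16\pi}\sum_i\frac{Y_i^2}{m_i}\Big),\qquad
 0.327\le c\le0.379 .
\end{equation}
The whole spectrum enters through the single sum $\sum_iY_i^2/m_i$. With equal displacements, ten
moduli with masses evenly spaced between $m$ and $2m$ act like one modulus of mass about $m/7$.

\section{A Bound on Moduli Masses}

Given a model, a measurement of $n_s$ fixes $\Delta=N_{\rm inst}-N_k$ and hence $D=e^{3\Delta}$.
Theorem 1 then constrains every modulus lighter than $3H_e/2$. Restoring $\mpl$,
\begin{align}
 m_\vp&\ge0.429\,Y^2\mpl\,e^{-3\Delta}&&(\wb=1/3),\label{b1}\\
 m_\vp&\ge0.209\,Y^4\,\frac{\mpl^2}{H_e}\,e^{-6\Delta}&&(\text{any reheating}).\label{b2}
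\end{align}
The first inequality has the form of the bound in \cite{DM,DDM}, whose estimated prefactor is
$\sqrt{16\pi}$. Here it is proved, with the best prefactor. The second needs no assumption on
reheating beyond the dominant energy condition. For a full spectrum, and again for any reheating,
\begin{equation}\label{b3}
 \sum_iY_i^2\Big(\frac{\mpl}{m_i}\Big)^{1/2}\le2.48\,\Big(\frac{H_e}{\mpl}\Big)^{1/2}e^{3\Delta}.
\end{equation}

For the Starobinsky plateau, the $2\sigma$ lower limit $n_s=0.9670$ from CMB+BAO data gives
$\Delta\approx-2.7$. Then \eqref{b2} excludes $Y=1/10$ at every mass below $3H_e/2$, and is better
read as a limit on the displacement,
\begin{equation}
 Y\lesssim2\times10^{-5}\,\Big(\frac{m_\vp}{10^8\,{\rm TeV}}\Big)^{1/4}.
\end{equation}
The CMB data alone are less restrictive. Their $2\sigma$ lower limit $n_s=0.9618$ gives
$\Delta\approx5.5$. For $Y=1/10$, \eqref{b1} then requires $m_\vp\gtrsim10^6$ TeV, while \eqref{b2}
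is comparable to the nucleosynthesis bound of about 30 TeV. These numbers depend exponentially on
$\Delta$, so they are only indicative. The inequalities \eqref{b1}--\eqref{b3} themselves do not
depend on the slow roll formulae of section 4.

\section{Discussion and Conclusions}

We have shown that a displaced modulus limits $N_k$ from above for every expansion history obeying
the dominant energy condition, and we have found the optimal limit. A stiff epoch can remove at
most $\frac16\ln(H_e/m_\vp)$ e-foldings from the shift, up to a small constant. For moduli with
Planck suppressed couplings and generic displacements, this is never enough to bring $N_k$ back to
$N_{\rm inst}$. If the higher value of $n_s$ is confirmed, models with such moduli will have to
obtain it from the inflaton potential.

The hypotheses show how the bound can be avoided. We have assumed Einstein gravity, homogeneous
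fields, and a quadratic modulus potential whose mass and minimum are fixed after inflation. A large
Hubble induced mass that persists after inflation can make the modulus follow its minimum
adiabatically \cite{Linde}, and \eqref{KG} then does not apply. In converting $N_k$ to $n_s$ we
have also assumed, as in \cite{DDM}, that the inflaton generates the density perturbations.

Two of our statements are less sharp than the bound for one modulus. We have not shown that the
second inequality in \eqref{thm1} is attained for a given spectrum. Theorem 2 is an asymptotic
statement, and it does not cover spectra so wide that some moduli dominate or decay before others
start to oscillate. Theorem 1 applies in that regime too. It would be interesting to evaluate
\eqref{b3} in compactifications where the displacements can be computed \cite{CDMQ}.

\appendix
\section*{Appendix}

\section{An Upper Estimate for the Dilution}

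Suppose that (i) holds and that the radiation equation holds with equality. Suppose also that,
from some time $t_2$ on, $a^4\rho_x$ is non-increasing and $h_i\le\eta m_i$ for all $i$, with
$\eta<1$. Write $a_2=a(t_2)$.

For $h<m$, equation \eqref{pair} gives
$\frac{d}{dt}(K/\theta)=\frac14V\xi_+^2\,\frac{d}{dt}(1/\theta)\le0$. Thus in
$K\le V\rho_\vp\le K/\theta$ the left side is non-decreasing and the right side is non-increasing.
With $\theta_2=(1-\eta)/(1+\eta)$ and $P_i=a_2^3\rho_i(t_2)$, it follows that for $t\ge t_2$
\begin{equation}\label{sand}
 \theta_2P_ie^{-\Gamma_i(t-t_2)}\le a^3\rho_i\le\mu_i^+\equiv
 \theta_2^{-1}P_ie^{-\Gamma_i(t-t_2)} .
\end{equation}
Both $|H-\Gamma|/2m$ and $\Gamma/2m$ are at most $\eta$. Integrating \eqref{Rdot} therefore gives,
for each modulus,
\begin{align*}
 a^4\rho_\vp+\int_{t_2}^t\Gamma a^4\dot\vp^2dt'
 &\le(1+\eta)\Big[a\mu^++\int_{t_2}^t\Gamma a\mu^+dt'\Big]+\eta\,a_2\mu^+(t_2)\\
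 &\le(1+2\eta)\Big[a_2\mu^+(t_2)+\int_{a_2}^a\mu^+da'\Big].
\end{align*}
Put $Q_i^+=(1+2\eta)P_i/\theta_2$. Summing over the moduli,
\begin{equation}\label{Ep}
 3H^2a^4\le E^+(a)\equiv a_2^4(\rho_r+\rho_x)(t_2)
 +\sum_iQ_i^+\Big[a_2+\int_{a_2}^ae^{-\Gamma_i(t-t_2)}da'\Big].
\end{equation}
In particular $dt/da\ge a\sqrt{3/E^+}$ and $\mathcal R\le E^+(\infty)$. We draw two consequences.

\medskip\noindent{\it Many moduli.} Let $U=\sqrt{E^+/3}$ and
$\sigma=\int_{a_2}^aa'\,da'/U\le t-t_2$. From \eqref{Ep}, $E^+\ge a\,dE^+/da$, so $E^+/a$ is
non-increasing. Thus $U(a')\ge U(a)\sqrt{a'/a}$ for $a'\le a$, which gives $\sigma\le2a^2/3U$. Then
\[
 \frac{dU^{3/2}}{d\sigma}\le\frac14\sum_iQ_i^+e^{-\Gamma_i\sigma}\frac{\sqrt U}{a}
 \le\frac14\sum_iQ_i^+e^{-\Gamma_i\sigma}\sqrt{\frac2{3\sigma}} .
\]
Integrating,
\begin{equation}\label{upsum}
 (\mathcal R/3)^{3/4}\le[E^+(a_2)/3]^{3/4}+\kappa_2\sum_iQ_i^+\Gamma_i^{-1/2}.
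\end{equation}

\medskip\noindent{\it One long-lived modulus.} Let $\Gamma\to0$, with $a_2$, $Q^+$ and $E^+(a_2)$
tending to finite limits. Choose $Q'$ larger than the limit of $Q^+$, and let $(E_0,\tau)$ solve
\eqref{ref} with $\hat Q=Q'$. At any fixed $a_3>a_2$ we have $E_0(a_3)\to Q'a_3$ and
$\Gamma\tau(a_3)\to0$, while $E^+(a_3)\le E^+(a_2)+Q^+a_3$. So for $a_3$ large, and then $\Gamma$
small, the inequalities
\[
 E^+<E_0,\qquad Q^+e^{-\Gamma(t-t_2)}<Q'e^{-\Gamma\tau}
\]
hold at $a_3$. The first implies $dt/da>d\tau/da$, which preserves the second. The second says
$dE^+/da<dE_0/da$, which preserves the first. Both therefore hold for all $a\ge a_3$. Using
\eqref{blas} and lowering $Q'$ to the limit of $Q^+$,
\begin{equation}\label{upone}
 \limsup_{\Gamma\to0}\,\Gamma^{1/2}(\mathcal R/3)^{3/4}\le\kappa_1\lim_{\Gamma\to0}Q^+ .
\end{equation}

\section{Optimality of the Constant}

We first construct a background for a test modulus with $\Gamma=0$. Fix small positive numbers
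$\delta$, $\eta$ and $\gamma$. The history has three stages.

\medskip\noindent(a) Keep $w=\wb$ from $t_e$ until $h=(1-\delta)m$. The field solves the equation
for $f$, starting from rest at $z_e=2sm/3H_e$. The second solution of that equation is singular at
$z=0$, and the Wronskian shows that its coefficient is $O(z_e^{2s+1})$. Hence $\vp\to Yf$ as
$H_e/m\to\infty$. By \eqref{K} and \eqref{env}, the value of $K/Q$ at the end of this stage tends
to one as $H_e/m\to\infty$ and $\delta\to0$.

\medskip\noindent(b) Now alternate two steps. First hold $H$ constant, with $w=-1$, until
$\xi_-=0$. This happens in finite time because the field is underdamped, and $K$ is constant
meanwhile by \eqref{Kdot}. Then set $w=\wb$ for a time $\gamma/m$. During this step \eqref{pair}
gives $|\sqrt V\xi_-|\le4\gamma\sqrt K$, so $d\ln K\le4\gamma^2d\theta$. Each such step raises
$1/h$ by the fixed amount $(1+\wb)\gamma/m$. After finitely many steps we reach $h<\eta m$, and
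$\ln K$ has grown by at most $4\gamma^2$. Call this time $t_2$.

\medskip\noindent(c) Keep $w=\wb$ from then on.

\medskip
These stages define a function $\rho_x(a)$ whose pressure is either $-\rho_x$ or $\wb\rho_x$. Use
this function in the full system, with $\rho_r(t_e)=0$ and equality in the radiation equation. The
dominant energy condition holds, and so does (i). While $h\ge m$, \eqref{signs} shows that the
modulus has negative pressure. The total pressure is then at most $\wb\rho$, which gives (ii).

The interval $[t_e,t_2]$ is finite. So for small $Y$ and $\Gamma$, the functions $H$ and $\vp/Y$
are arbitrarily close on it to those of the test problem. We also have $P\le K(t_2)/\theta_2$, up
to a factor that tends to one as $\Gamma\to0$. Hence $Q^+/Q$ can be made arbitrarily close to one
by taking $\delta,\eta,\gamma,m/H_e$ small and then $Y$ and $\Gamma$ small. Since $\wb\ge1/3$,
$a^4\rho_x$ is non-increasing after $t_2$, and \eqref{upone} applies. With \eqref{conv}, it shows
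that $D/S$ comes arbitrarily close to $\kappa_1B$. This completes the proof of Theorem 1.

If stage (b) is omitted, the background has constant $w=\wb$. The large $z$ form of $J_\nu$ then
gives, at late times,
\begin{equation}\label{const}
 a^3\rho_\vp\to\frac{4^\nu(\nu!)^2}{\pi s^{2s}}\,m^2Y^2a_*^3 .
\end{equation}
This exceeds $Q$ by a factor $5.25$ for $\wb=1$ and $6.13$ for $\wb=1/3$. One third of the
logarithms of these factors gives the $0.55$ and $0.60$ e-foldings quoted in section 3.1, in the
same limit of small $Y$ and $\Gamma$.

\section{Proof of the Sum Rule}

Under the hypotheses of Theorem 2, $\dot H=-\frac12\sum_i\dot\vp_i^2-\frac23\rho_r$, so (i) holds.
Fix a small $\eta$. For test fields in a radiation era, $a^3H^{3/2}$ is constant, and
\eqref{const} with $s=3/4$ reads
\[
 a^3\rho_i\to A\,Y_i^2m_i^{1/2}a_e^3H_e^{3/2}.
\]
Choose $H(t_2)$ small enough, and then $H_e$ large enough, that $h_i<\eta m_i$ at $t_2$ and each
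$P_i$ is within a factor $1\pm\eta$ of this limit. As the $Y_i$ and $\Gamma_i$ tend to zero, at any
relative rate, $H$ and $\vp_i/Y_i$ converge on finite time intervals to the test field solution.
The statements about $h_i$ and $P_i$ therefore hold in the full system. Moreover both
$a_e^4\rho_r(t_e)$ and $E^+(a_2)$ tend to $3H_e^2a_e^4$. Dividing \eqref{upsum} by
$a_e^3H_e^{3/2}$ gives the upper bound in \eqref{thm2}, with a relative error $O(\eta)$.

For the lower bound, let $t_i$ now be the first zero of $\dot\vp_i$ after $t_2$, and let
$a_i=a(t_i)$. The differences $t_i-t_2$ stay bounded in the limit. By \eqref{sand}, the inequality
in \eqref{env} holds from $t_i$ on, with $Q_i=\theta_2P_ie^{-\Gamma_i(t_i-t_2)}$. Section
\ref{passed} used only this inequality and the sign of $\vp_i\dot\vp_i$ at $t_i$ and at later
overdamped times. Here $\vp_i\dot\vp_i=0$ at $t_i$, and there are no later overdamped times. So
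\eqref{two} and \eqref{lowsum} hold with these $Q_i$. They give the lower bound in \eqref{thm2},
again with a relative error $O(\eta)$. Taking $\eta$ small compared with $\delta$ completes the
proof.

\end{document}
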